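\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Projective embeddings and absolute integral closure]{Projective embeddings and absolute integral closure in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=k[x_0,\dots,x_n]$, with $k$ algebraically closed of characteristic $p>0$, and let $I,J\subset S$ define two embeddings of a $d$-dimensional projective variety by the same line bundle. We prove that for $n\ge 2d+2$ an automorphism of the perfect closure of $S$ carries $I$ to $J$ up to radical. For $n=2d+1$ and $k=\Fb$ the same holds in the absolute integral closure $S^+$. Consequently, for $n\geq 2d+2$, the two embeddings need the same number of set-theoretic equations. As an application, a complete intersection of dimension $d\ge2$ in $\PP^m$, embedded in $\PP^n$ by any system of forms of degree $r$ with $n\ge\max(m,2d+2)$, is a set-theoretic complete intersection exactly when $r$ is a power of $p$.
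\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced ring of characteristic $p>0$. Its \emph{perfect closure} $R^\infty$ is obtained by adjoining all $p$-power roots of its elements. If $R$ is a domain, then $R^\infty$ lies in the \emph{absolute integral closure} $R^+$, the ring of all elements of an algebraic closure of the fraction field that are integral over $R$.

Much information about $R$ disappears in these extensions. Hochster and Huneke \cite{HH} showed that $R^+$ is a big Cohen--Macaulay algebra when $R$ is an excellent local domain. For images of Gorenstein rings, Huneke and Lyubeznik \cite{HL} showed that one finite extension already kills the local cohomology below the dimension. In a related direction, Hartshorne and Speiser \cite{HS} and Lyubeznik \cite{Ly} described the vanishing of $H^i_I(S)$, for $S$ regular, in terms of Frobenius actions attached to $S/I$ alone. This suggests asking whether the position of $I$ inside $S$ is also forgotten in $S^\infty$ or $S^+$. A positive answer applies to invariants for which no cohomological formula is available. One of these is the \emph{arithmetic rank} $\ara I$ of a homogeneous ideal, by which we mean the least number of forms generating an ideal with the same radical as $I$.

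In what follows $k$ is an algebraically closed field of characteristic $p>0$ and $S=k[x_0,\dots,x_n]$. Our main result, Theorem~\ref{main}, implies the following (see Corollary~\ref{ideals}):

\smallskip

{\it Let $I,J\subset S$ be the ideals of two embeddings in $\PP^n$ of a reduced projective scheme of dimension $d$, given by sections of the same line bundle. If $n\ge 2d+2$, a degree-preserving automorphism of $S^\infty$ carries $\rad(IS^\infty)$ to $\rad(JS^\infty)$, and hence $\ara I=\ara J$. If $n=2d+1$ and $k=\Fb$, an automorphism of $S^+$ carries $\rad(IS^+)$ to $\rad(JS^+)$.}

\smallskip

The singularities are arbitrary, and the embeddings need not be general or linearly normal. Enlarging $S$ is necessary, because its degree-preserving automorphisms are linear. Part (c) of Theorem~\ref{main} shows that neither the bound $2d+2$ nor the restriction on $k$ can be removed from that theorem.

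Corollary~\ref{ci} decides, in large codimension, which re-embeddings of a complete intersection are set-theoretic complete intersections. Frobenius powers were used to save equations by Cowsik and Nori \cite{CN} and Hartshorne \cite{Ha}. The case of Veronese varieties of $p$-power degree and of certain of their projections was known; see Gattazzo \cite{Ga} and the account in \cite[\S 3]{BV}. The obstruction in other degrees is the known one coming from Grothendieck--Lefschetz theory \cite{BV}.

The closest earlier result is the theorem of Kaliman \cite{Ka} and of Nori and Srinivas \cite{Sr} that embeddings of an affine variety in an affine space of large dimension differ by an automorphism. There the bound also involves the dimensions of the tangent spaces. We borrow their method of exchanging one coordinate at a time. For projective varieties, Mella and Polastri \cite{MP} obtained equivalence by birational maps of $\PP^n$, which do not preserve the complement. When $n=2d+1$ the exchange is obstructed at finitely many points. We remove the obstruction by adjoining a root of one monic equation (Lemma~\ref{equation}), in the spirit of the equational lemmas of \cite{HH} and \cite{HL}.

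The arguments are elementary, and the results are narrower in scope than the Cohen--Macaulay theorems of \cite{HH} and \cite{HL}. They compare arithmetic ranks without computing them in general, and they say nothing for $n\le 2d$.

\section{Main Result}

Let $R$ be a reduced standard graded $k$-algebra of dimension $d+1$, where $d\ge0$. Let $C$ be the cone of $k$-points of $\Spec R$, with vertex $0$. The ring $R^\infty$ is graded by $\mathbb Z[1/p]$. Since $k$ is perfect, its elements are functions on $C$.

We use the following standard fact.

\smallskip

$(*)$ {\it Let $B\subset R$ be a finitely generated $k$-subalgebra over which $R$ is finite. If $f\in R^\infty$ is constant on the fibers of the map from $C$ to the $k$-points of $\Spec B$, then $f\in B^\infty$.}

\smallskip

\noindent Indeed, after taking a $p$-power we may assume $f\in R$. The map $\Spec B[f]\to\Spec B$ is finite, surjective, and injective on $k$-points. Its diagonal is therefore surjective, so the map is a universal homeomorphism. It thus induces an isomorphism on perfect closures \cite[Lemma 3.8]{BS}.

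A \emph{presentation} is a tuple $a=(a_0,\dots,a_n)$ of elements of degree one of $R^\infty$ such that
$$\ev_a:S^\infty\to R^\infty,\qquad x_i\mapsto a_i,$$
is surjective. We write $I_a=S\cap\ker\ev_a$. Then $\ker\ev_a=\rad(I_aS^\infty)$, and the zero set of $I_a$ in $k^{n+1}$ is $a(C)$.

A tuple $a$ of elements of degree one is a presentation if and only if $a:C\to k^{n+1}$ is injective. One direction is clear. For the other, choose a power $q$ of $p$ with all $a_i^q\in R$. If $a$ is injective, these forms have no common zero but the vertex. So $R$ is finite over $k[a_0^q,\dots,a_n^q]$, and $(*)$ applies to every $f$.

Let $a,b$ be presentations of length $n+1$. A \emph{matching} from $a$ to $b$ is an irreducible closed cone $Y\subset k^{n+1}\times k^{n+1}$ of dimension $n+1$ such that
\begin{equation}\label{match}
x=a(\xi)\iff y=b(\xi)\qquad\text{for all }(x,y)\in Y\text{ and }\xi\in C.
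\end{equation}
Taking $\xi=0$ shows that both projections $Y\to k^{n+1}$ are finite. By dimension they are surjective.

Matchings can be composed. If $Y$ matches $a$ to $b$ and $Y'$ matches $b$ to $c$, then
$$\{(x,y,z):(x,y)\in Y,\ (y,z)\in Y'\}$$
is finite and surjective over each factor. It has an irreducible component of dimension $n+1$, which is a cone. The image of that component under $(x,y,z)\mapsto(x,z)$ matches $a$ to $c$.

\begin{theorem}\label{main}
Let $R$ be a reduced standard graded $k$-algebra of dimension $d+1$, and let $a,b$ be presentations of length $n+1$.

{\rm (a)} If $n\ge 2d+2$, there is a degree-preserving $k$-algebra automorphism $\sigma$ of $S^\infty$ with $\ev_b=\ev_a\circ\sigma$. It is a composite of linear automorphisms and of automorphisms $x_i\mapsto x_i+h$ fixing the other variables, where $h\in k[x_j:j\ne i]^\infty$ has degree one.

{\rm (b)} If $n=2d+1$ and $k=\Fb$, there is a matching from $a$ to $b$.

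{\rm (c)} For every $d$ and $k$ there are $R,a,b$ with $n=2d+1$ for which no degree-preserving $k$-algebra automorphism $\sigma$ of $S^\infty$ satisfies $\ev_b=\ev_a\circ\sigma$. If $k$ is not algebraic over $\mathbb F_p$, they can be chosen so that there is no matching from $a$ to $b$.
\end{theorem}

\begin{proof}
An invertible linear change of $a$ or of $b$ does not affect (a) or (b). We begin by putting $a$ and $b$ in general position.

Choose a power $q$ of $p$ such that all $a_i^q$ and $b_i^q$ lie in $R$. Consider tuples $c=(c_1,\dots,c_m)$ in which, following a fixed pattern, each $c_j$ is either $\sum_i\mu_{ji}^{1/q}a_i$ or $\sum_i\mu_{ji}^{1/q}b_i$, with $\mu\in k^{m(n+1)}$. Put
$$D_c=\{(\xi,\eta)\in C\times C:\ \xi\ne\eta,\ c(\xi)=c(\eta)\}.$$
Fix $\xi\ne\eta$. Since $a$ and $b$ are injective, each equation $c_j^q(\xi)=c_j^q(\eta)$ is a nonzero linear condition on the $j$th row of $\mu$. So the locally closed set of triples $(\xi,\eta,\mu)$ with $(\xi,\eta)\in D_c$ has dimension at most $2d+2+m(n+1)-m$. For general $\mu$ we get $\dim D_c\le 2d+2-m$.

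Now $k^*$ acts on $D_c$ by scaling, with one-dimensional orbits. Hence, for general $\mu$:
\begin{enumerate}
\item[(i)] if $m\ge 2d+2$, then $D_c$ is empty, so $c$ is a presentation;
\item[(ii)] if $m=2d+1$, then $D_c$ is a finite union of orbits.
\end{enumerate}
The same count with $\eta=0$ gives:
\begin{enumerate}
\item[(iii)] if $m\ge d+1$, then $c$ vanishes only at the vertex.
\end{enumerate}
We apply general invertible linear changes to $a$ and to $b$, so that (i)--(iii) hold for each of the finitely many tuples
\begin{align*}
e^{(i)}&=(b_0,\dots,b_{i-1},a_i,a_{i+1},\dots,a_n), && 0\le i\le n+1,\\
c^{(i)}&=(b_0,\dots,b_{i-1},a_{i+1},\dots,a_n), && 0\le i\le n.
\end{align*}
Here $e^{(0)}=a$ and $e^{(n+1)}=b$. The tuples $e^{(i)}$ and $e^{(i+1)}$ share the $n$ entries $c^{(i)}$.

\smallskip

(a) By (i), each $c^{(i)}$ is a presentation. Thus $b_i-a_i=h_i(c^{(i)})$ for some $h_i\in k[x_j:j\ne i]^\infty$, which we may replace by its component of degree one. The substitution $\tau_i:x_i\mapsto x_i+h_i$ defines a degree-preserving automorphism of $S^\infty$, with inverse $x_i\mapsto x_i-h_i$. It satisfies $\ev_{e^{(i+1)}}=\ev_{e^{(i)}}\circ\tau_i$. Take $\sigma=\tau_0\circ\cdots\circ\tau_n$.

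\smallskip

(b) By (i), each $e^{(i)}$ is a presentation. By (ii), (iii) and Lemma~\ref{equation} below, there is a matching from $e^{(i)}$ to $e^{(i+1)}$. Compose these matchings.

\smallskip

(c) Let $C$ be the union of the four summands $E_1,\dots,E_4$ of $(k^{d+1})^4$, and let $R$ be its coordinate ring. For $\lambda\in k\setminus\{0,1\}$ let $a^\lambda$ be the linear map to $k^{d+1}\times k^{d+1}=k^{n+1}$ given on $E_1,\dots,E_4$ by
$$v\mapsto(v,0),\qquad v\mapsto(0,v),\qquad v\mapsto(v,v),\qquad v\mapsto(v,\lambda v).$$
It is injective on $C$, so it is a presentation. Suppose $Y$ matches $a=a^\lambda$ to $b=a^\mu$. Let $e$ be the degree of the $n$-dimensional projective variety defined by $Y$. We claim that
\begin{equation}\label{ratio}
(\lambda/\mu)^{(d+1)e}=1.
\end{equation}

Let $\Ch$ be the Chow form of this variety. It is a polynomial in $n+1$ linear forms, homogeneous of degree $e$ in each, which vanishes exactly when the forms have a common zero on $Y\setminus\{0\}$. We write it as $\Ch(g,h)$, where $g$ and $h$ each consist of $d+1$ forms. Write $x=(x',x'')$ and $y=(y',y'')$, and set
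$$g_1=x'',\qquad g_2=x',\qquad h_3=y''-y',\qquad h_4=y''-\mu y'.$$
Thus $g_i$ defines $a(E_i)$ and $h_j$ defines $b(E_j)$.

Let $h$ consist of $d+1$ linear forms in $y$. By \eqref{match} and the surjectivity of the projections, $\Ch(g_i,h)=0$ if and only if $\det(h\circ b|_{E_i})=0$. This determinant is an irreducible polynomial in $h$, of degree one in each form. Therefore
$$\Ch(g_i,h)=\gamma_i\det(h\circ b|_{E_i})^e,\qquad\gamma_i\in k^*.$$
In the same way, for $g$ consisting of linear forms in $x$,
$$\Ch(g,h_j)=\gamma'_j\det(g\circ a|_{E_j})^e,\qquad\gamma'_j\in k^*.$$
The quotient
$$\frac{\Ch(g_1,h_4)\,\Ch(g_2,h_3)}{\Ch(g_1,h_3)\,\Ch(g_2,h_4)}$$
equals $\mu^{(d+1)e}$ by the first formula and $\lambda^{(d+1)e}$ by the second. This proves \eqref{ratio}.

If $k$ is not algebraic over $\mathbb F_p$, choose $\lambda/\mu$ not a root of unity. Then no matching exists.

For arbitrary $k$, suppose $\ev_b=\ev_a\circ\sigma$ for a degree-preserving automorphism $\sigma$. The functions $\sigma(x_i)$ define a bijection of $k^{n+1}$ taking $a(\xi)$ to $b(\xi)$. Its graph is a matching, with coordinate ring $S[\sigma(x_0),\dots,\sigma(x_n)]\subset S^\infty$. The degree $e$ is the rank of this ring over $S$, which is a power of $p$. So \eqref{ratio} gives $(\lambda/\mu)^{d+1}=1$, and we can choose $\lambda,\mu$ for which this fails.
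\end{proof}

It remains to supply the equation used in (b).

\begin{lemma}\label{equation}
Let $k=\Fb$, and let $(c,w)$ and $(c,w')$ be presentations, where $c=(c_1,\dots,c_n)$. Assume that $c$ vanishes only at the vertex, and that the points of $k^n$ with more than one preimage under $c:C\to k^n$ lie on finitely many lines through the origin. Then there is a matching from $(c,w)$ to $(c,w')$.
\end{lemma}

\begin{proof}
The ring $R$ is finite over the algebra generated by suitable $p$-powers of the $c_i$, so the fibers of $c$ are finite. Choose one nonzero point on each of the given lines, and call the fibers over the chosen points \emph{special}. Both $w$ and $w'$ are injective on each fiber.

Let $q\ge3$ be a power of $p$ that is at least twice the size of every special fiber. Every element of $k^*$ is a root of unity. So there is a positive multiple $N$ of $q$ such that
\begin{equation}\label{unity}
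(w(\xi)-w(\eta))^N=(w'(\xi)-w'(\eta))^N=1
\end{equation}
whenever $\xi\ne\eta$ lie in the same special fiber.

We first construct the equation over one special fiber $F=\{\xi_1,\dots,\xi_r\}$. Put $u_i=w(\xi_i)$ and $v_i=w'(\xi_i)$. Let $\ell_i(U)$ and $\ell'_i(V)$ be the Lagrange polynomials of degree $r-1$ with $\ell_i(u_j)=\ell'_i(v_j)=\delta_{ij}$. Define
$$H_F=\sum_i\ell_i(U)(V-v_i)^N+\sum_j\ell'_j(V)(U-u_j)^N-\sum_{i\ne j}\ell_i(U)\ell'_j(V).$$
By \eqref{unity},
$$H_F(u_i,V)=(V-v_i)^N\qquad\text{and}\qquad H_F(U,v_i)=(U-u_i)^N.$$
Since $q$ divides $N$, the polynomials $(V-v_i)^N-V^N$ and $(U-u_j)^N-U^N$ have degree at most $N-q$. Also $\sum_i\ell_i=\sum_j\ell'_j=1$ and $2r\le q\le N$. Hence $H_F-U^N-V^N$ has total degree less than $N$. It follows that for every $\xi\in F$ we can write
\begin{equation}\label{local}
H_F=(U-w(\xi))^N+(V-w'(\xi))^N+(U-w(\xi))(V-w'(\xi))\,G_\xi,
\end{equation}
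where $G_\xi\in k[U,V]$ has total degree at most $N-3$.

Next we interpolate the $G_\xi$. The points of all the special fibers are nonzero and pairwise nonproportional, because $c$ has degree one and we chose only one point on each line. For every integer $s\ge1$, the elements of $R^\infty$ of degree $s$ take arbitrary values at these points. Indeed, this is true of the forms of degree $sQ$ in $R$ for a large power $Q$ of $p$, and we may take $Q$th roots.

For $\alpha+\beta\le N-3$ we can therefore choose $g_{\alpha\beta}\in R^\infty$, homogeneous of degree $N-2-\alpha-\beta\ge1$, whose value at each point $\xi$ of a special fiber is the coefficient of $U^\alpha V^\beta$ in $G_\xi$. Set
$$H=(U-w)^N+(V-w')^N+(U-w)(V-w')\sum_{\alpha,\beta}g_{\alpha\beta}U^\alpha V^\beta\ \in R^\infty[U,V].$$
This is homogeneous of degree $N$ when $U$ and $V$ have degree one.

By \eqref{local}, $H$ specializes to the same polynomial $H_F$ at all points of a special fiber $F$. So its coefficients are constant on the special fibers. By homogeneity they are constant on every fiber of $c$, and by $(*)$ they lie in $k[c_1,\dots,c_n]^\infty$. Lift $H$ to a homogeneous element $\widetilde H\in k[z_1,\dots,z_n]^\infty[U,V]$ of degree $N$.

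Some $p$-power of $\widetilde H$ is an ordinary nonzero form of positive degree. Let $Z\subset k^{n+2}$ be an irreducible component of its zero set, and put
$$Y=\{((z,u),(z,v)):(z,u,v)\in Z\}.$$
This is an irreducible closed cone of dimension $n+1$. If $(z,u,v)\in Z$ and $(z,u)=(c(\xi),w(\xi))$, then
$$0=\widetilde H(z,u,v)=(v-w'(\xi))^N,$$
so $(z,v)=(c(\xi),w'(\xi))$. The converse holds by symmetry. Hence $Y$ is a matching.
\end{proof}

\begin{corollary}\label{ideals}
Let $I,J\subset S$ be homogeneous radical ideals defining subsets of $\PP^n$ of dimension $d\ge0$. Assume that $(S/I)^\infty\cong(S/J)^\infty$ as graded $k$-algebras. This holds, for instance, if $I$ and $J$ define two embeddings of one reduced projective scheme by the same line bundle.

{\rm (a)} If $n\ge2d+2$, a degree-preserving automorphism of $S^\infty$ carries $\rad(IS^\infty)$ to $\rad(JS^\infty)$. In particular $\ara I=\ara J$, and the complements $\PP^n\setminus V(I)$ and $\PP^n\setminus V(J)$ have isomorphic perfections.

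{\rm (b)} If $n\ge 2d+2$, or if $n=2d+1$ and $k=\Fb$, a $k$-algebra automorphism of $S^+$ carries $\rad(IS^+)$ to $\rad(JS^+)$. It induces semilinear isomorphisms $H^i_I(S^+)\cong H^i_J(S^+)$ for all $i$.
\end{corollary}

\begin{proof}
If $I$ and $J$ come from embeddings of $X$ by a line bundle $L$, then $S/I$ and $S/J$ are subrings of $k\oplus\bigoplus_{j>0}H^0(X,L^j)$ that agree with it in large degrees. So all three rings have the same perfect closure. In general, put $R=S/I$. The hypothesis gives presentations $a,b$ with $I_a=I$ and $I_b=J$.

(a) Let $\rho$ be the inverse of the automorphism in Theorem~\ref{main}(a). It carries $\ker\ev_a$ to $\ker\ev_b$, and so it identifies the perfections of the two complements. If forms $f_1,\dots,f_t$ generate $I$ up to radical, then for a large power $q$ of $p$ the elements $\rho(f_i)^q$ are forms in $S$ that generate $J$ up to radical. Thus $\ara J\le\ara I$, and equality follows by symmetry.

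(b) If $n\ge2d+2$, extend $\rho$ to $(S^\infty)^+=S^+$. Otherwise let $T$ be the coordinate ring of a matching from $a$ to $b$. It is a domain, and the projections give finite injections $u,v:S\to T$. By \eqref{match},
$$\rad(u(I)T)=\rad(v(J)T).$$
Extend $u$ and $v$ to isomorphisms $u^+,v^+:S^+\to T^+$. Then $(v^+)^{-1}\circ u^+$ is the required automorphism. The last assertion holds because local cohomology with support in a finitely generated ideal depends only on its radical.
\end{proof}

\begin{corollary}\label{ci}
Let $X\subset\PP^m$ be an integral variety of dimension $d$ that is a set-theoretic complete intersection. Let $\iota:X\to\PP^n$ be a closed embedding with $\iota^*\OO(1)\cong\OO_X(r)$, where $r\ge1$ and $n\ge\max(m,2d+2)$.

{\rm (a)} If $r$ is a power of $p$, then $\iota(X)$ is a set-theoretic complete intersection.

{\rm (b)} If $d\ge2$ and $r$ is not a power of $p$, then it is not.
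\end{corollary}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X$ in $\PP^m$, and let $s_0,\dots,s_n\in H^0(X,\OO_X(r))$ define $\iota$.

(a) Let $a$ consist of the $m+1$ coordinates of $\PP^m$ followed by $n-m$ zeros. Then $I_a$ is generated up to radical by $(m-d)+(n-m)=n-d$ forms.

Large $p$-powers of the $s_i$ lie in $R$, so the $b_i=s_i^{1/r}$ are elements of degree one of $R^\infty$. The map $b$ vanishes only at the vertex, separates the lines of $C$, and is linear on each line. So it is injective, and $b$ is a presentation. By Corollary~\ref{ideals}(a), $\ara I_b=n-d$. The ideal of $\iota(X)$ is the image of $I_b$ under the ring automorphism of $S$ that fixes the variables and raises the coefficients to the $r$th power. Its arithmetic rank is therefore $n-d$ as well.

(b) We recall the standard argument. Let $\ell\ne p$ be a prime dividing $r$. The graded domain
$$\Gamma=\bigoplus_{j\ge0}H^0(X,\OO_X(jr/\ell))$$
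is finite over $A=k[s_0,\dots,s_n]$. Away from the vertices, $\Spec\Gamma\to\Spec A$ is the $\ell$th power map between two $\mathbb G_m$-torsors over $X$, so it is \'etale of degree $\ell$. The completion of $\Gamma$ at its vertex is a domain. Hence the punctured spectrum of the completion $\widehat A$ has a connected \'etale cover of degree $\ell$.

Suppose $\iota(X)$ were a set-theoretic complete intersection. Then $\widehat A$ would be the quotient, by a nilpotent ideal, of a complete local complete intersection of dimension $d+1\ge3$ with algebraically closed residue field. By Grothendieck's purity theorem \cite[X.3.4]{SGA}, every finite \'etale cover of the punctured spectrum of such a ring is trivial. Nilpotents do not affect \'etale covers, so this is a contradiction.
\end{proof}

\end{document}
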